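\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{col}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{fact}[thrm]{Proposition}
\newtheorem{question}[thrm]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\OO}{\overline{O}}

\title[$C_p(X)$ not homeomorphic to any square]{A Peano continuum $X$ with $C_p(X)$ not homeomorphic to any square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a locally connected plane continuum $X$ such that the space $C_p(X)$ of continuous real functions on $X$, with the pointwise topology, is not homeomorphic to the square of any topological space, and the finite powers of $C_p(X)$ are pairwise non-homeomorphic. Every Cook continuum has the same two properties. This gives a negative answer to the compact metrizable case of a problem of A.V.~Arhangel'skii. The method also shows that $\dim Y\leq\dim X$ whenever $C_p(Y)$ is homeomorphic to a retract of $C_p(X)$.
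\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space $X$, we write $C_p(X)$ for the set of continuous functions $X\to\RR$ with the topology inherited from $\RR^X$. A.V.~Arhangel'skii asked whether $C_p(X)$ must be homeomorphic to $C_p(X)\times C_p(X)$ when $X$ is infinite and either compact or metrizable; see \cite{A} and the introduction of \cite{KM}. We show that the answer is negative even when $X$ is both compact and metrizable.

Compact nonmetrizable counterexamples are due to Gul'ko \cite{G1} and Marciszewski \cite{M1}, and Kucharski \cite{Kuc} recently found one among separable compact lines. For a Cook continuum $M$, Pol \cite{P} ruled out a linear homeomorphism between $C_p(M)$ and its square, and van Mill, Pelant and Pol \cite{vMPP} ruled out a uniform one. The closest earlier result is that of Krupski and Marciszewski \cite[Theorem 1.1]{KM}: for a rigid Bernstein set $B\subseteq\RR$, the spaces $C_p(B)$ and $C_p(B)\times C_p(B)$ are not homeomorphic. They left the compact metrizable case open \cite[Question 5.1]{KM}, with $M$ as a candidate. Our main result is the following.

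\begin{thrm}\label{main}
There is a one-dimensional locally connected continuum $P\subseteq\RR^2$ such that $C_p(P)$ is not homeomorphic to $T\times T$ for any topological space $T$. In particular, $C_p(P)$ is not homeomorphic to $C_p(P)\times C_p(P)$.
\end{thrm}

We derive it from a general criterion. Call a closed subset $F$ of $X$ \emph{repeated} if it is homeomorphic to a closed subset of $X$ disjoint from $F$, and consider the condition
\begin{enumerate}
\item[$(*)$] $X$ is not a union of countably many repeated closed sets.
\end{enumerate}

\begin{thrm}\label{general}
Let $X$ be a separable metrizable space satisfying $(*)$, and let $n,k\geq 1$ and $m\geq 0$ be integers. There is a topological space $T$ such that $C_p(X)^n$ is homeomorphic to $C_p(X)^m\times T^k$ if and only if $n=m+kd$ for some integer $d\geq 0$.
\end{thrm}

Condition $(*)$ holds for $P$, $M$ and $B$. So we obtain the next statement, which contains Theorem \ref{main} and strengthens the results of \cite{P}, \cite{vMPP} and \cite{KM} quoted above.

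\begin{col}\label{examples}
Let $X$ be the continuum $P$, a Cook continuum, or the rigid Bernstein set $B$. Then:
\begin{enumerate}
\item[(i)] $C_p(X)$ is not homeomorphic to $T^k$, for any space $T$ and $k\geq 2$;
\item[(ii)] if $1\leq n<m<\omega$, then $C_p(X)^n$ is not homeomorphic to $C_p(X)^m\times T$, for any space $T$;
\item[(iii)] the powers $C_p(X)^n$, $1\leq n\leq\omega$, are pairwise non-homeomorphic.
\end{enumerate}
\end{col}

The argument of \cite{KM} rests on a decomposition of the underlying space into $G_\delta$-sets \cite[Theorem 2.1]{KM}, cf.\ \cite{M2}. A finite-dimensional continuum can be covered by countably many zero-dimensional $G_\delta$-sets, and the rigidity of its subcontinua says nothing about such pieces. Our main tool, Theorem \ref{supports}, provides \emph{closed} pieces, and it applies to all continuous maps between function spaces. The latter feature lets us treat an arbitrary space $T$. As a by-product we prove that $\dim Y\leq\dim X$ if $C_p(Y)$ is homeomorphic to a retract of $C_p(X)$. The history of this statement, including an earlier announcement \cite{Pre}, is discussed in Section \ref{dimsection}.

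Section 2 contains the notation, Theorem \ref{supports} and a homological lemma. In Section 3 we construct $P$ and study condition $(*)$. Theorem \ref{general} and Corollary \ref{examples} are proved in Section 4. The application to dimension and some open problems are in Section 5.

\section{Preliminaries}

The letters $X$ and $Y$ always denote nonempty Tychonoff spaces, and $\NN=\{1,2,\ldots\}$. For a finite, possibly empty, set $A\subseteq X$ and $\delta>0$ we put
\begin{align*}
O_X(A;\delta)&=\{f\in C_p(X): |f(x)|<\delta \text{ for } x\in A\},\\
\OO_X(A;\delta)&=\{f\in C_p(X): |f(x)|\leq\delta \text{ for } x\in A\},
\end{align*}
omitting the braces when $A$ is a singleton. For an integer $a\geq 0$ we regard elements of $C_p(X)^a$ as maps into $\RR^a$, equipped with the maximum norm, where $\RR^0=\{0\}$. When $X$ is fixed, we write
$$\OO_a(A;\delta)=\{f\in C_p(X)^a: \|f(x)\|\leq\delta \text{ for } x\in A\}.$$

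By a \emph{partial map} from $Y$ to $X$ we mean a continuous map $s$ from a \emph{closed} subset $\dom s$ of $Y$ into $X$. A composition of partial maps, taken on its natural domain, is a partial map. If $s$ is a partial map from $Y$ to $X$ and $t$ is a partial map from $X$ to $Y$, then
$$F(s,t)=\{y\in\dom(t\circ s): t(s(y))=y\}$$
is closed in $Y$, and
\begin{equation}\label{Fst}
s \text{ maps } F(s,t) \text{ homeomorphically onto the closed set } F(t,s),
\end{equation}
the inverse being the restriction of $t$. For a family $\cS$ of partial maps let
$$\cS(y)=\{s(y): s\in\cS,\ y\in\dom s\}.$$
If $Y=X$, a set $L\subseteq X$ is \emph{$\cS$-invariant} when $\cS(x)\subseteq L$ for all $x\in L$.

We call a countable family $D\subseteq C_p(X)$ \emph{admissible} if it generates the topology of $X$, contains the rational constants, and contains $f+g$, $fg$ and $\max(f,g)$ whenever $f,g\in D$. Every separable metrizable space has an admissible family. The set of bounded members of $D$ is denoted by $D^*$.

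\begin{lemma}\label{urysohn}
Let $D\subseteq C_p(X)$ be admissible. Then $D^*$ is dense in $C_p(X)$, and all members of $D^*$ extend continuously over some metrizable compactification $K$ of $X$ with the following property, in which functions are identified with their extensions: for any disjoint closed sets $K_0,K_1\subseteq K$ there is $u\in D^*$ equal to $0$ on $K_0$ and to $1$ on $K_1$.
\end{lemma}

\begin{proof}
The family $D$ is closed under minima as well, so it contains the truncations $\max(-r,\min(f,r))$, $r\in\NN$, of its members. Hence $D^*$ generates the topology of $X$, and its diagonal embeds $X$ into a countable product of compact intervals. Let $K$ be the closure of the image. The extensions form a ring which contains the rational constants and separates the points of $K$. By the Stone--Weierstrass theorem this ring is uniformly dense in $C(K)$. It follows that $D^*$ is dense in $C_p(X)$, and that some $v\in D^*$ satisfies $v<0$ on $K_0$ and $v>1$ on $K_1$. Take $u=\min(1,\max(0,v))$.
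\end{proof}

The study of a nonlinear map $\Phi$ through finite sets which control the value $\Phi(f)(y)$ was developed by Gul'ko \cite{G2}, Marciszewski \cite{M2}, Okunev \cite{O} and Krupski \cite{K}. The device of modifying a function which witnesses the minimality of such a set is also known, see \cite{KK} and \cite{KM2}. The additional idea below is to put two conditions into a single closed relation, one coming from continuity at the zero function and one from continuity at the witness. Together they force the relation to be single-valued. Outside Section \ref{dimsection} we need only the case $E=C_p(X)$.

\begin{thrm}\label{supports}
Let $X$ be separable metrizable, let $E$ be a subspace of $C_p(X)$ containing an admissible family, and let $\Phi:E\to C_p(Y)$ be a continuous map with $\Phi(0)=0$. Then there is a countable family $\cS$ of partial maps from $Y$ to $X$ such that, for every $y\in Y$ and $\varepsilon>0$, there are a finite set $A\subseteq\cS(y)$ and $\delta>0$ with
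$$\Phi\big(E\cap\OO_X(A;\delta)\big)\subseteq\OO_Y(y;\varepsilon).$$
\end{thrm}

\begin{proof}
Fix an admissible $D\subseteq E$ and take $K$ from Lemma \ref{urysohn}. Let $\mathcal{K}$ consist of all finite unions (including $\emptyset$) of closures of members of a fixed countable base of $K$. Consider the countably many tuples
$$\sigma=(g,K_0,K_1,p,\varepsilon,\gamma),$$
where $g\in D^*$, the sets $K_0,K_1\in\mathcal{K}$ are disjoint, $p\geq0$ is an integer, and $\varepsilon,\gamma$ are positive rationals.

Given $\sigma$, let $Z_\sigma$ be the set of all $(y,x,z_1,\ldots,z_p)\in Y\times K_0\times K_1^p$ such that every $f\in D^*$ with $|f(z_i)-g(z_i)|<\gamma$ for $i=1,\ldots,p$ satisfies both implications
\begin{align}
|f(x)|<\gamma\ &\Longrightarrow\ |\Phi(f)(y)|\leq\varepsilon,\label{low}\\
|f(x)-g(x)|<\gamma\ &\Longrightarrow\ |\Phi(f)(y)|\geq\varepsilon+\gamma.\label{high}
\end{align}
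The points at which a given $f$ violates this requirement form an open set, because $f$ and $g$ are continuous on $K$ and $\Phi(f)$ is continuous on $Y$. Thus $Z_\sigma$ is closed. Since $K_1^p$ is compact, the projection $R_\sigma$ of $Z_\sigma$ to $Y\times K_0$ is closed too.

Suppose that $(y,x)\in R_\sigma$ and that $u\in D^*$ equals $1$ on $K_1$. Then $f=ug$ belongs to $D^*$ and agrees with $g$ on all of $K_1$, so
\begin{equation}\label{switch}
\begin{aligned}
u(x)=0\ &\Longrightarrow\ |\Phi(ug)(y)|\leq\varepsilon,\\
u(x)=1\ &\Longrightarrow\ |\Phi(ug)(y)|\geq\varepsilon+\gamma.
\end{aligned}
\end{equation}

\medskip

\textbf{Claim.} $R_\sigma$ is the graph of a partial map $s_\sigma$ from $Y$ to $X$.

\smallskip

Assume that $(y,x),(y,x')\in R_\sigma$ and $x\neq x'$. As $x\notin K_1$, Lemma \ref{urysohn} gives $u\in D^*$ with $u(x)=0$ and $u=1$ on $K_1\cup\{x'\}$. The first line of \eqref{switch} for $x$ contradicts the second line for $x'$. Hence $R_\sigma$ is the graph of a function $s_\sigma$. This graph is closed in $Y\times K_0$ and $K_0$ is compact, so $s_\sigma$ is continuous and has a closed domain.

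It remains to see that $x\in X$ whenever $(y,x)\in R_\sigma$. Taking $u=1$ in \eqref{switch} we get $|\Phi(g)(y)|>\varepsilon$. Since $\Phi$ is continuous at $g$, there is a finite $I\subseteq X$ such that $|\Phi(f)(y)|>\varepsilon$ for every $f\in E$ which agrees with $g$ on $I$. If $x\notin I$, then a function $u\in D^*$ with $u(x)=0$ and $u=1$ on $K_1\cup I$ violates \eqref{switch}. So $x\in I\subseteq X$, and the claim is proved.

\medskip

Let $\cS$ be the family of all maps $s_\sigma$. Fix $y\in Y$ and $\varepsilon>0$, which we may take to be rational. Continuity at $0$ yields $\eta>0$ and a finite $A\subseteq X$ with
\begin{equation}\label{control}
\Phi\big(D^*\cap O_X(A;\eta)\big)\subseteq\OO_Y(y;\varepsilon).
\end{equation}
Keeping $\eta$ fixed, choose $A$ minimal under inclusion. We shall show that $A\subseteq\cS(y)$.

Let $x\in A$. By minimality, some $g\in D^*\cap O_X(A\setminus\{x\};\eta)$ satisfies $|\Phi(g)(y)|>\varepsilon$. By continuity at $g$, there are a finite set $A'$ with $A\subseteq A'\subseteq X$ and a rational $\gamma>0$ such that
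\begin{equation}\label{atg}
|\Phi(f)(y)|\geq\varepsilon+\gamma\quad\text{if } f\in D^* \text{ and } |f-g|<\gamma \text{ on } A'.
\end{equation}
Decreasing $\gamma$ preserves \eqref{atg}, so we may also require that
\begin{equation}\label{small}
\gamma\leq\eta\quad\text{and}\quad |g(z)|+\gamma\leq\eta\ \text{ for } z\in A\setminus\{x\}.
\end{equation}
Write $A'\setminus\{x\}=\{z_1,\ldots,z_p\}$ and pick disjoint $K_0,K_1\in\mathcal{K}$ with $x\in K_0$ and $z_1,\ldots,z_p\in K_1$. Let $\sigma=(g,K_0,K_1,p,\varepsilon,\gamma)$.

Take $f\in D^*$ with $|f(z_i)-g(z_i)|<\gamma$ for all $i$. If $|f(x)|<\gamma$, then $f\in O_X(A;\eta)$ by \eqref{small}, so \eqref{low} follows from \eqref{control}. Implication \eqref{high} follows from \eqref{atg}. Therefore $(y,x,z_1,\ldots,z_p)\in Z_\sigma$, and $x=s_\sigma(y)\in\cS(y)$.

Finally, $D^*$ is dense in $E$, the set $O_X(A;\eta)$ is open, and $\OO_Y(y;\varepsilon)$ is closed. Hence \eqref{control} holds with $E$ in place of $D^*$, and $\delta=\eta/2$ is as required.
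\end{proof}

\begin{col}\label{vector}
Let $X$ be separable metrizable, let $a,b\in\NN$, and let $\Phi:C_p(X)^a\to C_p(X)^b$ be continuous with $\Phi(0)=0$. There is a countable family $\cS$ of partial maps from $X$ to $X$ with the following property. If $L\subseteq X$ is $\cS$-invariant, $J\subseteq L$ is finite and $\varepsilon>0$, then
$$\Phi\big(\OO_a(A;\delta)\big)\subseteq\OO_b(J;\varepsilon)$$
for some finite $A\subseteq L$ and $\delta>0$.
\end{col}

\begin{proof}
View $\Phi$ as a map from $C_p(X\times\{1,\ldots,a\})$ to $C_p(X\times\{1,\ldots,b\})$, and let $\cS_0$ be given by Theorem \ref{supports}. For $s\in\cS_0$, $i\leq a$ and $j\leq b$, declare that $s_{ij}(x)=x'$ if and only if $s(x,j)=(x',i)$. These $s_{ij}$ are partial maps from $X$ to $X$; let $\cS$ be their collection. Apply the conclusion of Theorem \ref{supports} to each point of $J\times\{1,\ldots,b\}$. Let $A$ be the projection to $X$ of the union of the resulting finite sets, and let $\delta>0$ be a lower bound for the resulting numbers. Then $A\subseteq\bigcup_{x\in J}\cS(x)\subseteq L$, and the inclusion holds.
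\end{proof}

By $H$ we denote singular homology with rational coefficients, regarded as a graded vector space. The product of pairs is
$$(U,U')\times(V,V')=\big(U\times V,\ (U'\times V)\cup(U\times V')\big).$$
If $U'$ is open in $U$ and $V'$ is open in $V$, the K\"unneth theorem \cite[Section 5.3]{S} gives a natural isomorphism
\begin{equation}\label{kunneth}
H\big((U,U')\times(V,V')\big)\cong H(U,U')\otimes H(V,V').
\end{equation}
Here $U$ and $V$ are arbitrary topological spaces. The second member of the product pair is again open in the first, so \eqref{kunneth} extends to finitely many factors. Recall also that $H(\RR^a,\RR^a\setminus\{0\})$ is one-dimensional and lies in degree $a$, for every $a\geq0$.

\begin{lemma}\label{homology}
Let $A\subseteq X$ be finite, $c\in X\setminus A$, $\delta,\varepsilon>0$ and $a\geq0$. Put $N=\OO_a(A;\delta)$ and $N'=\{f\in N:\|f(c)\|>\varepsilon\}$. Then evaluation at $c$ induces an isomorphism $H(N,N')\to H(\RR^a,\RR^a\setminus\{0\})$.
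\end{lemma}

\begin{proof}
Let $U=\{v\in\RR^a:\|v\|>\varepsilon\}$, and choose $w\in C_p(X)$ vanishing on $A$ with $w(c)=1$. The map $v\mapsto w\cdot v$ is a right inverse of the evaluation $(N,N')\to(\RR^a,U)$. The homotopy $(f,\lambda)\mapsto(1-\lambda)f+\lambda\, w\cdot f(c)$ stays in $N$ and does not change the value at $c$. So the evaluation is a homotopy equivalence of these pairs. The inclusion of $U$ in $\RR^a\setminus\{0\}$ is a homotopy equivalence, and the lemma follows.
\end{proof}

\section{The continuum $P$ and condition $(*)$}

Anderson and Choquet \cite{AC} constructed a nondegenerate plane continuum $M_0$ in which no two distinct nondegenerate subcontinua are homeomorphic. Place $M_0$ in $[0,1]^2$. For $j\geq0$, let $\cQ_j$ be the family of those closed dyadic squares in $[0,1]^2$ of side $2^{-j}$ which meet $M_0$. Let $\cQ=\bigcup_j\cQ_j$ and define
$$P=M_0\cup\bigcup_{Q\in\cQ}\partial Q.$$

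\begin{lemma}\label{peano}
$P$ is a one-dimensional locally connected continuum.
\end{lemma}

\begin{proof}
For $Q\in\cQ$ put
$$G_Q=\bigcup\{\partial Q':Q'\in\cQ,\ Q'\subseteq Q\},\qquad P_Q=(M_0\cap Q)\cup G_Q.$$
Each square $Q'$ occurring here meets $M_0\cap Q$, and only finitely many of them have diameter above a given positive number. Hence $P_Q$ is compact. If $Q'\neq Q$, then the dyadic parent of $Q'$ belongs to $\cQ$, lies in $Q$, and shares a vertex with $Q'$. Hence $G_Q$ is connected. It is dense in $P_Q$, because each point of $M_0\cap Q$ lies in arbitrarily small dyadic subsquares of $Q$. So every $P_Q$ is a continuum, and in particular so is $P=P_{[0,1]^2}$.

For each $j$, the set $P$ is the union of the continua $P_Q$, $Q\in\cQ_j$, and finitely many segments. Thus $P$ is a finite union of subcontinua of arbitrarily small diameter. By Sierpi\'nski's theorem \cite[\S 50]{Ku} it is locally connected.

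The continuum $M_0$ contains no arc, so it is nowhere dense in the plane. By the Baire theorem $P$ has empty interior, whence $\dim P=1$.
\end{proof}

A \emph{Cook continuum} \cite{C} is a nondegenerate metrizable continuum $M$ such that the only nonconstant continuous map of a subcontinuum of $M$ into $M$ is the inclusion. The next lemma applies both to $P$ and to every Cook continuum.

\begin{lemma}\label{continua}
Let $M$ be a nondegenerate metrizable continuum in which no two disjoint nondegenerate subcontinua are homeomorphic. If a separable metrizable space $X$ is the union of $M$ and a countable, possibly empty, family of arcs, then $X$ satisfies $(*)$.
\end{lemma}

\begin{proof}
If a nondegenerate continuum is covered by countably many closed sets, then one of them contains a nondegenerate subcontinuum of it. This follows from the Baire theorem and Janiszewski's theorem \cite[\S 47.III]{Ku}, by which every nonempty open subset of a nondegenerate continuum contains a nondegenerate continuum.

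Suppose that $(*)$ fails. Then some nondegenerate continuum $C\subseteq M$ lies in a repeated set, so there is an embedding $e:C\to X$ with $e(C)\cap C=\emptyset$. In turn, $e(C)$ contains a nondegenerate continuum $C'$ lying in $M$ or in one of the arcs. In the first case $C'$ and $e^{-1}(C')$ are disjoint homeomorphic subcontinua of $M$. In the second case $e^{-1}(C')$ is an arc in $M$, so $M$ contains two disjoint arcs. Both cases contradict the assumption on $M$.
\end{proof}

The rigid Bernstein set $B$ is an uncountable subset of $\RR$ with the following property \cite[Corollary 3.3]{KM}: a continuous map from an uncountable $G_\delta$-subset of $B$ into $B$ is the identity or a constant on some uncountable subset of its domain.

\begin{lemma}\label{bernstein}
The space $B$ satisfies $(*)$.
\end{lemma}

\begin{proof}
A repeated closed set admits a continuous injection into $B$ without fixed points. By the property just quoted, it is countable.
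\end{proof}

Condition $(*)$ enters the proof of Theorem \ref{general} only through the following lemma.

\begin{lemma}\label{point}
Let $X$ be a separable metrizable space satisfying $(*)$, and let $\cS$ be a countable family of partial maps from $X$ to $X$. Then there are $c\in X$ and $L\subseteq X\setminus\{c\}$ such that both $L$ and $L\cup\{c\}$ are $\cS$-invariant.
\end{lemma}

\begin{proof}
Enlarging $\cS$, we may assume that it contains $\id_X$ and is closed under composition. For $s,t\in\cS$ let
$$U(s,t)=\{x\in F(s,t):s(x)\neq x\}.$$
Each point of $U(s,t)$ has a closed neighborhood $F$ in $F(s,t)$ with $s(F)\cap F=\emptyset$. By \eqref{Fst}, such an $F$ is repeated. Since $U(s,t)$ is Lindel\"of, it is covered by countably many repeated sets. By $(*)$, some point $c$ belongs to none of the sets $U(s,t)$.

Put $L=\cS(c)\setminus\{c\}$. The set $L\cup\{c\}=\cS(c)$ is invariant, as $\cS$ is closed under composition. Let $x=s(c)\in L$, and let $t\in\cS$ be defined at $x$. Then $t(x)\in\cS(c)$. The equality $t(x)=c$ would give $c\in U(s,t)$, so $t(x)\in L$.
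\end{proof}

\section{Proof of Theorem \ref{general}}

If $n=m+kd$, then $T=C_p(X)^d$ works. For the converse we localize at one point $c$ and use a map and its inverse alternately, as in \cite[Section 4]{KM}. In place of the connectedness argument used there, we adapt the well-known proof, by local homology and the K\"unneth formula, that $\RR^3$ is not a square.

Let
$$h:C_p(X)^m\times T^k\to C_p(X)^n$$
be a homeomorphism, and fix $t_0\in T$. After a translation we have $h(0,t_0,\ldots,t_0)=0$. Define $\iota:T\to C_p(X)^n$ by
$$\iota(t)=h(0,t,t_0,\ldots,t_0),$$
and let $\pi:C_p(X)^n\to T$ be $h^{-1}$ followed by the projection onto the first copy of $T$. Then $\pi\circ\iota=\id_T$, $\iota(t_0)=0$ and $\pi(0)=t_0$.

Put $q=m+kn$ and identify $C_p(X)^q$ with $C_p(X)^m\times(C_p(X)^n)^k$. Consider the continuous maps
\begin{align*}
\Psi&=(\id\times\iota\times\cdots\times\iota)\circ h^{-1}:C_p(X)^n\to C_p(X)^q,\\
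\Phi&=h\circ(\id\times\pi\times\cdots\times\pi):C_p(X)^q\to C_p(X)^n.
\end{align*}
Both send $0$ to $0$, and $\Phi\circ\Psi=\id$. Let $\cS$ be the union of the families given by Corollary \ref{vector} for $\Phi$ and for $\Psi$. Take $c$ and $L$ from Lemma \ref{point}.

For a finite $A\subseteq X$, $\delta>0$ and $i\in\{1,\ldots,5\}$, define a subset of $C_p(X)^n$ by
$$W_i(A;\delta)=\begin{cases}\OO_n(A;\delta)&\text{if $i$ is odd,}\\ \Psi^{-1}\big(\OO_q(A;\delta)\big)&\text{if $i$ is even.}\end{cases}$$

\medskip

\textbf{Claim 1.} Let $\Lambda$ be $L$ or $L\cup\{c\}$, and let $|i-j|=1$. For every finite $A\subseteq\Lambda$ and $\delta>0$ there are a finite $A'$ with $A\subseteq A'\subseteq\Lambda$ and $\delta'\in(0,\delta]$ such that $W_j(A';\delta')\subseteq W_i(A;\delta)$.

\begin{proof}
The inclusion is preserved when $A'$ is enlarged or $\delta'$ is decreased, so we may ignore the requirements $A\subseteq A'$ and $\delta'\leq\delta$. For even $i$ the claim is Corollary \ref{vector} for $\Psi$. For odd $i$, the same corollary gives a finite $A'\subseteq\Lambda$ and $\delta'>0$ with $\Phi(\OO_q(A';\delta'))\subseteq\OO_n(A;\delta)$. If $\Psi(f)\in\OO_q(A';\delta')$, then $f=\Phi(\Psi(f))\in\OO_n(A;\delta)$.
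\end{proof}

Start with $J_1=\emptyset$ and $\varepsilon_1=1$, and apply Claim 1 four times with $\Lambda=L\cup\{c\}$. We obtain finite sets $J_1\subseteq\cdots\subseteq J_5\subseteq L$ and numbers $\varepsilon_1\geq\cdots\geq\varepsilon_5>0$ such that the sets $V_i=W_i(J_i\cup\{c\};\varepsilon_i)$ satisfy
$$V_1\supseteq V_2\supseteq V_3\supseteq V_4\supseteq V_5.$$
Next start with $A_5=J_5$ and $\delta_5=\varepsilon_5$, and apply Claim 1 four times with $\Lambda=L$, now decreasing the index. We obtain finite sets $A_5\subseteq\cdots\subseteq A_1\subseteq L$ and numbers $\delta_5\geq\cdots\geq\delta_1>0$ such that the sets $N_i=W_i(A_i;\delta_i)$ satisfy
$$N_1\subseteq N_2\subseteq N_3\subseteq N_4\subseteq N_5.$$
Hence the pairs $\Pi_i=(N_i,N_i\setminus V_i)$ form a chain
\begin{equation}\label{chain}
\Pi_1\subseteq\Pi_2\subseteq\Pi_3\subseteq\Pi_4\subseteq\Pi_5.
\end{equation}

For $a\geq0$ and $i\leq5$ consider also the pair
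$$\Gamma^a_i=\Big(\OO_a(A_i;\delta_i),\ \{f\in\OO_a(A_i;\delta_i):\|f(c)\|>\varepsilon_i\}\Big).$$
Its second member is open in the first. Since $J_i\subseteq A_i$ and $\delta_i\leq\varepsilon_i$, that member equals $\OO_a(A_i;\delta_i)\setminus\OO_a(J_i\cup\{c\};\varepsilon_i)$. Thus
\begin{equation}\label{pairs}
\Pi_i=\Gamma^n_i\ \text{ for odd } i,\qquad \Pi_i=\Psi^{-1}(\Gamma^q_i)\ \text{ for even } i.
\end{equation}
For $i\leq j$ we have $\Gamma^a_i\subseteq\Gamma^a_j$, and this inclusion commutes with evaluation at $c$. As $c\notin L$, Lemma \ref{homology} gives:
\begin{enumerate}
\item[(H)] each $H(\Gamma^a_i)$ is one-dimensional and lies in degree $a$, and for $i\leq j$ the inclusion induces an isomorphism $H(\Gamma^a_i)\to H(\Gamma^a_j)$.
\end{enumerate}

Let $\theta:H(\Pi_2)\to H(\Pi_4)$ be induced by inclusion. We shall compute its image in two ways.

\medskip

\textbf{Claim 2.} The image of $\theta$ is one-dimensional and lies in degree $n$.

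\begin{proof}
By \eqref{chain}, \eqref{pairs} and (H), the map $\theta$ factors through $H(\Pi_3)$, which is one-dimensional and lies in degree $n$. Moreover $\theta\neq0$, since the isomorphism $H(\Pi_1)\to H(\Pi_5)$ of nonzero spaces factors through $\theta$.
\end{proof}

Let $\Delta_i=\iota^{-1}(\Gamma^n_i)$. These are pairs of subspaces of $T$, with the second member open in the first, and $\Delta_2\subseteq\Delta_4$. Let
$$\alpha:H(\Gamma^m_2)\to H(\Gamma^m_4),\qquad\beta:H(\Delta_2)\to H(\Delta_4)$$
be induced by inclusions.

\medskip

\textbf{Claim 3.} The graded spaces $\im\theta$ and $(\im\alpha)\otimes(\im\beta)^{\otimes k}$ are isomorphic.

\begin{proof}
We use the maximum norm, so $\Gamma^q_i=\Gamma^m_i\times(\Gamma^n_i)^k$ as a product of pairs. From \eqref{pairs} and the definition of $\Psi$ we get
$$h^{-1}(\Pi_i)=\Gamma^m_i\times\Delta_i^k\quad\text{for } i=2,4.$$
Under the homeomorphism $h$, the inclusion $\Pi_2\subseteq\Pi_4$ corresponds to the product of the inclusions of the factors. By the naturality of \eqref{kunneth}, $\theta$ corresponds to $\alpha\otimes\beta^{\otimes k}$. Over a field, the image of a tensor product of linear maps is the tensor product of their images.
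\end{proof}

By (H), $\im\alpha$ is one-dimensional and lies in degree $m$. Claims 2 and 3 now show that $\im\beta$ is one-dimensional. Being graded, it lies in a single degree $d\geq0$. Comparing degrees in Claim 3 we get $n=m+kd$, and Theorem \ref{general} is proved.

\begin{proof}[Proof of Corollary \ref{examples} and Theorem \ref{main}]
By Lemmas \ref{continua} and \ref{bernstein}, each of the listed spaces satisfies $(*)$. Theorem \ref{general} with $n=1$ and $m=0$ gives (i), and with $k=1$ it gives (ii). If $n<m\leq\omega$, then $C_p(X)^{n+1}$ is a factor of $C_p(X)^m$, so (iii) follows from (ii). Theorem \ref{main} follows from (i) and Lemma \ref{peano}.
\end{proof}

\section{Remarks and problems}

The dimension of $P$ in Theorem \ref{main} is the least possible. Indeed, $C_p(X)$ is homeomorphic to its square for every infinite zero-dimensional metrizable compactum $X$, see \cite[Section 5.2]{KM}.

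\subsection{Dimension}\label{dimsection}

By $\dim$ we mean the covering dimension defined by finite cozero covers. Pestov \cite{Pe} proved that $\dim X=\dim Y$ if $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic, and Gul'ko \cite{G2} extended this to uniform homeomorphisms. Marciszewski \cite{M2} showed that arbitrary homeomorphisms of function spaces preserve countable-dimensionality of metrizable spaces.

For homeomorphisms, the invariance of dimension and a closed decomposition like the one in Proposition \ref{decomposition} were announced in the 2014 preprint \cite{Pre}. To our knowledge that preprint was withdrawn; the later paper \cite{KM} works with $G_\delta$-sets, and \cite{V} cites the linear and uniform cases. We make no use of \cite{Pre}. Both statements follow from Theorem \ref{supports}, even for retractions.

\begin{fact}\label{decomposition}
Let $X$ and $Y$ be separable metrizable, and let $E\subseteq C_p(X)$ and $E'\subseteq C_p(Y)$ contain admissible families. Suppose that continuous maps $\Phi:E\to E'$ and $\Psi:E'\to E$ send $0$ to $0$ and satisfy $\Phi\circ\Psi=\id$. Then $Y$ is covered by countably many closed sets, each homeomorphic to a closed subset of $X$.
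\end{fact}

\begin{proof}
Let $\cS$ and $\cS'$ be given by Theorem \ref{supports} for $\Phi$ and $\Psi$, respectively. In view of \eqref{Fst}, it suffices to show that the sets $F(s,t)$, with $s\in\cS$ and $t\in\cS'$, cover $Y$.

Given $y\in Y$, choose a finite $A\subseteq\cS(y)$ and $\delta>0$ such that $\Phi(E\cap\OO_X(A;\delta))\subseteq\OO_Y(y;1)$. For each $x\in A$ there is a finite $I_x\subseteq\cS'(x)$ such that $|\Psi(g)(x)|\leq\delta$ for every $g\in E'$ vanishing on $I_x$. Let $I=\bigcup_{x\in A}I_x$. Every $g\in E'$ vanishing on $I$ satisfies
$$|g(y)|=|\Phi(\Psi(g))(y)|\leq1.$$
If $y\notin I$, then Lemma \ref{urysohn} provides such a $g$ with $g(y)=2$, which is impossible. So $y\in I$, that is, $y=t(s(y))$ for some $s\in\cS$ and $t\in\cS'$.
\end{proof}

The passage to Tychonoff spaces follows the factorization scheme of Pestov and Gul'ko. We use these standard facts, see \cite{E1} and \cite[Chapter 7]{E2}.
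\begin{enumerate}
\item[(a)] $\dim\beta X=\dim X$.
\item[(b)] (Marde\v{s}i\'c) A continuous map of a compact space of dimension $\leq n$ into a metrizable compactum factors through a metrizable compactum of dimension $\leq n$.
\item[(c)] Among separable metrizable spaces, the property $\dim\leq n$ is preserved by subspaces, by countable unions of closed sets, and by limits of inverse sequences.
\end{enumerate}

\begin{thrm}\label{dimension}
Let $X$ and $Y$ be Tychonoff spaces. If $C_p(Y)$ is homeomorphic to a retract of $C_p(X)$, then $\dim Y\leq\dim X$. In particular, $\dim X=\dim Y$ if $C_p(X)$ and $C_p(Y)$ are homeomorphic, and $C_p([0,1])$ is not homeomorphic to $C_p(2^\omega)$.
\end{thrm}

\begin{proof}
Assume that $\dim X=n<\infty$. Take continuous maps $\Phi:C_p(X)\to C_p(Y)$ and $\Psi:C_p(Y)\to C_p(X)$ with $\Phi\circ\Psi=\id$. Replacing them by $f\mapsto\Phi(f+\Psi(0))$ and $g\mapsto\Psi(g)-\Psi(0)$, we may assume that both send $0$ to $0$.

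For a countable $D\subseteq C_p(X)$, let $e_D:X\to\RR^D$ be the diagonal map and let $X_D=e_D(X)$. Identify each $f\in D$ with the corresponding coordinate function on $X_D$. Since $e_D$ maps $X$ onto $X_D$, the set $D$ inherits the same topology from $C_p(X_D)$ as from $C_p(X)$. Let $D^+$ be the union of $D$, the rational constants, and the sums, products and maxima of pairs of members of $D$. We use the same notation for $Y$.

Every countable $D\subseteq C_p(X)$ lies in a countable $D'\subseteq C_p(X)$ with $\dim X_{D'}\leq n$. Indeed, by (a) and (b), the extension $\beta X\to[-\infty,\infty]^D$ of $e_D$ factors through a continuous map $\varphi:\beta X\to Z$, where $Z$ is a metrizable compactum with $\dim Z\leq n$. Add to $D$ the restrictions to $X$ of the functions $u\circ\varphi$, with $u$ ranging over a countable subset of $C(Z)$ that separates points. For the resulting family $D'$, the space $X_{D'}$ is homeomorphic to $\varphi(X)\subseteq Z$.

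Let $\mathcal{U}$ be a cover of $Y$ by the cozero sets of functions $g_1,\ldots,g_r\in C_p(Y)$. Put $D_0=\emptyset$ and $G_1=\{g_1,\ldots,g_r\}$. Recursively choose countable families $D_i\subseteq C_p(X)$ and $G_{i+1}\subseteq C_p(Y)$ so that
$$D_i\supseteq D_{i-1}^+\cup\Psi(G_i),\qquad\dim X_{D_i}\leq n,\qquad G_{i+1}=G_i^+\cup\Phi(D_i).$$
Let $D=\bigcup_iD_i$ and $G=\bigcup_iG_i$. The space $X_D$ embeds into the inverse limit of the spaces $X_{D_i}$, so $\dim X_D\leq n$ by (c).

The families $D$ and $G$ are admissible on $X_D$ and $Y_G$, respectively, and we have $\Phi(D)\subseteq G$ and $\Psi(G)\subseteq D$. Proposition \ref{decomposition} and (c) give $\dim Y_G\leq n$. The cozero sets of $g_1,\ldots,g_r$ in $Y_G$ cover $Y_G$, so this cover has a finite open refinement in which each point lies in at most $n+1$ sets. The preimages of these sets under $e_G$ form a cozero cover of $Y$ which refines $\mathcal{U}$ and has the same property. Hence $\dim Y\leq n$.
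\end{proof}

\subsection{Retractions and open maps}

For every metrizable compactum $X$, the square of $C_p(X)$ is a continuous image of $C_p(X)$ \cite[Proposition 5.4]{KM}. By Corollary \ref{examples}, it need not be a factor of $C_p(X)$. Our argument does not decide the intermediate cases.

\begin{question}
Let $M$ be a Cook continuum. Is $C_p(M)\times C_p(M)$ homeomorphic to a retract of $C_p(M)$? Is it a continuous open image of $C_p(M)$?
\end{question}

\begin{thebibliography}{vMPP}

\bibitem[AC]{AC} R.D. Anderson, G. Choquet, \emph{A plane continuum no two of whose nondegenerate subcontinua are homeomorphic: an application of inverse limits}, Proc. Amer. Math. Soc. 10 (1959), 347--353.

\bibitem[A]{A} A.V. Arhangel'skii, \emph{Problems in $C_p$-theory}, in: Open Problems in Topology, North-Holland, 1990, 601--615.

\bibitem[C]{C} H. Cook, \emph{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. 60 (1967), 241--249.

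\bibitem[E1]{E1} R. Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, 1995.

\bibitem[E2]{E2} R. Engelking, \emph{General Topology}, Heldermann, 1989.

\bibitem[G1]{G1} S.P. Gul'ko, \emph{Spaces of continuous functions on ordinals and ultrafilters}, Math. Notes 47 (1990), 329--334.

\bibitem[G2]{G2} S.P. Gul'ko, \emph{On uniform homeomorphisms of spaces of continuous functions}, Proc. Steklov Inst. Math. 193 (1993), 87--93.

\bibitem[KK]{KK} T. Kania, J. K\k{a}kol, \emph{Pointwise function spaces over compacta are not weak Banach spaces}, arXiv:2608.17549.

\bibitem[K]{K} M. Krupski, \emph{On the $t$-equivalence relation}, Topology Appl. 160 (2013), 368--373.

\bibitem[KM]{KM} M. Krupski, W. Marciszewski, \emph{A metrizable $X$ with $C_p(X)$ not homeomorphic to $C_p(X)\times C_p(X)$}, Israel J. Math. 214 (2016), 245--258; numbering as in arXiv:1503.04229.

\bibitem[KM2]{KM2} M. Krupski, W. Marciszewski, \emph{On condensations of $C_p(X)$ spaces onto Banach spaces with the weak topology}, arXiv:2610.24165.

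\bibitem[Kuc]{Kuc} K. Kucharski, \emph{Function spaces on separable compact lines}, arXiv:2607.02713.

\bibitem[Ku]{Ku} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

\bibitem[M1]{M1} W. Marciszewski, \emph{A function space $C(K)$ not weakly homeomorphic to $C(K)\times C(K)$}, Studia Math. 88 (1988), 129--137.

\bibitem[M2]{M2} W. Marciszewski, \emph{On properties of metrizable spaces $X$ preserved by $t$-equivalence}, Mathematika 47 (2000), 273--279.

\bibitem[vMPP]{vMPP} J. van Mill, J. Pelant, R. Pol, \emph{Note on function spaces with the topology of pointwise convergence}, Arch. Math. 80 (2003), 655--663.

\bibitem[O]{O} O. Okunev, \emph{A relation between spaces implied by their $t$-equivalence}, Topology Appl. 158 (2011), 2158--2164.

\bibitem[Pe]{Pe} V.G. Pestov, \emph{The coincidence of the dimensions $\dim$ of $l$-equivalent topological spaces}, Soviet Math. Dokl. 26 (1982), 380--383.

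\bibitem[P]{P} R. Pol, \emph{On metrizable $E$ with $C_p(E)\not\cong C_p(E)\times C_p(E)$}, Mathematika 42 (1995), 49--55.

\bibitem[S]{S} E.H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem[TD]{Pre} \emph{Topological dimension of a space is determined by the pointwise topology of its function space}, preprint, 2014, arXiv:1411.1549.

\bibitem[V]{V} V. Valov, \emph{Linear continuous operators with bounded supports}, arXiv:2604.25228.

\end{thebibliography}

\end{document}
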